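\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Levi--Malcev theorem for inner ideals of finite dimensional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every inner ideal of a finite dimensional Lie algebra of
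characteristic zero is the sum of its intersections with the radical and with a
suitable Levi subalgebra, and that the second summand is unique up to conjugacy.
We deduce a classification of the minimal lifts of inner ideals through the
radical and a splitting theorem for Jordan pairs. The decomposition can fail in
every odd characteristic.
\end{abstract}

\keywords{Inner ideals, Levi decomposition, Malcev conjugacy, Jordan pairs.}
\subjclass[2020]{17B05, 17B60, 17C10}

\maketitle

\section{Introduction}

An \emph{inner ideal} of a Lie algebra $L$ is a subspace $B$ satisfying
$[B,[B,L]]\subseteq B$. Since the work of Benkart \cite{Ben} these subspaces have
served as a Lie substitute for one-sided ideals. They are well understood when
there is no radical. Fern\'andez L\'opez, Garc\'ia, G\'omez Lozano and Neher
\cite{FGGN} related abelian inner ideals of nondegenerate Lie algebras to finite
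$\mathbb{Z}$-gradings, and the inner ideals of the simple complex Lie algebras are
listed in \cite{DFGG}. Algebras with a radical cannot always be avoided, however.
For instance, they occur in local systems of the simple locally finite Lie
algebras, whose inner ideals were studied by Baranov and Rowley \cite{BR}.

The first question about such algebras is whether the Levi--Malcev theorem extends
to their inner ideals. An inner ideal need not be a subalgebra, nor a module for a
Levi subalgebra, so neither Whitehead's lemmas nor Weyl's theorem can be applied
to it. The associative counterpart, for one-sided ideals, was proved by Baranov,
Mudrov and Shlaka \cite{BMS}. The closest result for Lie algebras is due to Baranov
and Shlaka \cite{BS}. They obtained a Levi decomposition of $B$ when $L$ is a term
of the derived series of a finite dimensional associative algebra $A$, the field is
algebraically closed of characteristic other than $2$ and $3$, and $B^{2}=0$ in
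$A$. As far as we know the question has remained open for general Lie algebras,
although we have not seen it stated as a conjecture. We answer it here for all
finite dimensional Lie algebras and all inner ideals, over any field of
characteristic zero.

Let $\bbF$ be such a field, let $L$ be a finite dimensional Lie algebra over $\bbF$
and let $R$ be its solvable radical. The automorphisms $\exp(\ad v)$ with
$v\in[L,R]$ are called \emph{special}. We say that a Levi subalgebra $S$ of $L$
\emph{splits} a subspace $B$ if
\[
B=(B\cap S)\oplus(B\cap R).
\]
Our main results are the following two theorems.

\begin{thm}\label{thm:levi}
Let $L$ be a finite dimensional Lie algebra over a field of characteristic zero.
Then every inner ideal of $L$ is split by a Levi subalgebra. More generally, let
$B_{1}\subseteq\dots\subseteq B_{m}$ be inner ideals of $L$ and let $\Gamma$ be a
group of automorphisms which acts completely reducibly on $L$ and preserves every
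$B_{i}$. Then there is a $\Gamma$-invariant Levi subalgebra which splits all the
$B_{i}$.
\end{thm}

\begin{thm}\label{thm:malcev}
Let $L$ be as above, let $B$ be an inner ideal of $L$ and let $S$ and $S'$ be Levi
subalgebras which split $B$. Then there is a special automorphism $g$ of $L$ such
that $g(B)=B$ and $g(B\cap S')=B\cap S$.
\end{thm}

Write $\bar{B}$ for the image of $B$ in $\bar{L}=L/R$. Following the terminology of
\cite{BS}, we call an inner ideal $B$ \emph{bar-minimal} if no smaller inner ideal
has the image $\bar{B}$. For $X\subseteq L$ let $\langle X\rangle$ be the smallest
inner ideal of $L$ containing $X$.

\begin{cor}\label{cor:minimal}
Let $L$ be as above. Then the following hold.
\begin{enumerate}
\item[(i)] An inner ideal of $L$ is bar-minimal if and only if it equals
$\langle X\rangle$, where $X$ is an inner ideal of a Levi subalgebra of $L$.
\item[(ii)] The map $B\mapsto\bar{B}$ induces a bijection from the bar-minimal inner
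ideals of $L$, taken up to special automorphisms, to the inner ideals of $\bar{L}$.
\item[(iii)] If $\bbF$ is algebraically closed, then $L$ has only finitely many
bar-minimal inner ideals up to automorphisms.
\end{enumerate}
\end{cor}

When the radical is abelian we obtain a description of all inner ideals. The action
of a Lie algebra on a module is written as juxtaposition. For example, $XSW$ is the
span of the vectors $x(sw)$ with $x\in X$, $s\in S$ and $w\in W$.

\begin{cor}\label{cor:abelian}
Let $L=S\ltimes V$, where $S$ is semisimple and $V$ is an abelian ideal. Up to
special automorphisms, the inner ideals of $L$ are precisely the subspaces
$X\oplus W$, where $X$ is an inner ideal of $S$ and $W$ is a subspace of $V$ with
\[
XXV+XSW+[X,S]W\subseteq W.
\]
Such an inner ideal is bar-minimal if and only if $W=XXV$.
\end{cor}

The group $\Gamma$ in Theorem \ref{thm:levi} allows us to treat graded algebras.
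Let $J=(J^{+},J^{-})$ be a finite dimensional Jordan pair \cite{Loos}. A subspace
$B\subseteq J^{+}$ is an \emph{inner ideal} if $\{B,J^{-},B\}\subseteq B$. The pair
is \emph{nondegenerate} if $\{x,J^{\mp},x\}\neq0$ for all non-zero $x\in J^{\pm}$.
The \emph{radical} of $J$ is the smallest ideal with a nondegenerate quotient.

\begin{cor}\label{cor:jordan}
Let $J$ be a finite dimensional Jordan pair over a field of characteristic zero,
let $K$ be its radical and let $B\subseteq J^{+}$ be an inner ideal. Then there is a
subpair $T$ such that $J=T\oplus K$ and $B=(B\cap T^{+})\oplus(B\cap K^{+})$.
\end{cor}

The corresponding statement for Jordan algebras is false (Remark \ref{rem:jordan}).
Theorem \ref{thm:levi} is false in every odd characteristic, even when Levi
subalgebras exist and are all conjugate (Example \ref{ex:p}). In particular, the
results of \cite{BS} in positive characteristic are not covered by ours.

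\section{Preliminaries}

All algebras and modules are finite dimensional. The field $\bbF$ has characteristic
zero, except in Lemma \ref{lem:relations} and Example \ref{ex:p}. We put $N=[L,R]$.
This is a nilpotent ideal of $L$, so the special automorphisms form a group, which
acts trivially on $\bar{L}$. We use two classical results.

\begin{thm}\label{thm:classical}
\begin{enumerate}
\item[(i)] \cite[Ch.~I, \S6]{Bou} The algebra $L$ has a Levi subalgebra, and any two
of them are conjugate under a special automorphism.
\item[(ii)] \cite{Mos} A group of automorphisms acting completely reducibly on $L$
preserves some Levi subalgebra.
\end{enumerate}
\end{thm}

The class of inner ideals is closed under intersections, under images and preimages
with respect to surjective homomorphisms, and under extension of scalars. The
intersection of an inner ideal with a subalgebra $G$ is an inner ideal of $G$. All
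this is immediate from the definition.

\begin{lem}\label{lem:basic}
Let $B$ be an inner ideal of $L$.
\begin{enumerate}
\item[(i)] If $u\in[L,B]\cap N$, then $\exp(\ad u)B=B$.
\item[(ii)] A Levi subalgebra $S$ splits $B$ if and only if $B\subseteq(B\cap S)+R$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $[u,B]\subseteq[B,[B,L]]\subseteq B$.

(ii) If $b=b'+r$ with $b\in B$, $b'\in B\cap S$ and $r\in R$, then $r\in B\cap R$.
The converse is clear.
\end{proof}

\section{Inner ideals of semisimple Lie algebras}

In this section $S$ is a semisimple Lie algebra with Killing form $\kappa$. When
$\bbF$ is algebraically closed and a Cartan subalgebra $H$ has been chosen, we fix
root vectors $e_{\alpha}$ belonging to a Chevalley basis. Thus
$h_{\alpha}=[e_{\alpha},e_{-\alpha}]$ satisfies $\alpha(h_{\alpha})=2$.

The next proposition can be extracted from \cite{DFGG}. We give a direct proof. Its
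first part is a version of the known fact that a subalgebra containing its
orthogonal complement is parabolic, cf.\ \cite[Ch.~VIII, \S10]{Bou}.

\begin{prop}\label{prop:roots}
Suppose that $\bbF$ is algebraically closed and let $X$ be an inner ideal of $S$.
Then there are a Cartan subalgebra $H$ and a set $\Psi$ of roots such that
\begin{equation}\label{eq:roots}
X=\spn\{e_{\alpha}\mid\alpha\in\Psi\}\oplus
\spn\{h_{\alpha}\mid\alpha\in\Psi\cap(-\Psi)\}.
\end{equation}
\end{prop}

\begin{proof}
Put $P=\{s\in S\mid[s,X]\subseteq X\}$. Then $[X,S]\subseteq P$. By the invariance
of $\kappa$, the space $[X,S]^{\perp}$ is the centralizer of $X$. Hence
\[
P^{\perp}\subseteq[X,S]^{\perp}\subseteq P.
\]
The algebra $P$ is the Lie algebra of the stabilizer of $X$ in the adjoint group.
So $P=Q\oplus U$, where $Q$ is the Lie algebra of a reductive subgroup and $U$ is
that of the unipotent radical. As $U$ annihilates the composition factors of the
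$P$-module $S$, we have $\kappa(U,P)=0$. The trace form of a reductive linear
algebraic group is nondegenerate on its Lie algebra \cite[Ch.~4, \S1]{OV}, so
$\kappa$ is nondegenerate on $Q$. It follows that $P^{\perp}=P\cap P^{\perp}=U$.

Let $r$ and $d$ be the rank and the number of positive roots of $S$, and let $r'$
and $d'$ be those of $Q$. Then
\[
r+2d=\dim P+\dim P^{\perp}=r'+2(d'+\dim U).
\]
Here $r'\le r$. Also $d'+\dim U\le d$, since the left side is the dimension of a
unipotent subgroup. Therefore $r'=r$, and $P$ contains a Cartan subalgebra $H$ of
$S$.

Thus $X$ is the sum of $X\cap H$ and of the root spaces indexed by some set $\Psi$.
If $\pm\alpha\in\Psi$, then $X$ contains
\begin{equation}\label{eq:coroot}
[e_{\alpha},[e_{-\alpha},h_{\alpha}]]=2h_{\alpha}.
\end{equation}
Conversely, let $t\in X\cap H$. On $H$ we have
$\kappa(t,\cdot)=\sum_{\alpha}\alpha(t)\alpha$, so $t$ is a linear combination of
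the $h_{\alpha}$ with $\alpha(t)\neq0$. For each such root,
$[t,[t,e_{\pm\alpha}]]=\alpha(t)^{2}e_{\pm\alpha}$ shows that $\pm\alpha\in\Psi$.
This proves (\ref{eq:roots}).
\end{proof}

The following lemma is needed for the conjugacy theorem.

\begin{lem}\label{lem:projection}
Let $X$ be an inner ideal of $S$, let $V$ be an $S$-module and let $W$ be a subspace
of $V$ with $XSW\subseteq W$. Suppose that $v\in V$ and $Xv\subseteq W$. Then there
is $u\in SW$ such that $xu=xv$ for all $x\in X$.
\end{lem}

\begin{proof}
The conclusion asserts the solvability of a system of linear equations, so we may
assume that $\bbF$ is algebraically closed. Choose $H$ and $\Psi$ as in Proposition
\ref{prop:roots} and consider the operator
\[
\Omega=\sum_{\alpha\in\Psi}e_{-\alpha}e_{\alpha}
\]
on $V$. The module $V$ has a $\bbQ$-form stable under the Chevalley basis. This
$\bbQ$-form carries a positive definite symmetric bilinear form for which
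$e_{\alpha}$ and $e_{-\alpha}$ are adjoint (the contravariant form). Hence
$V=\ker\Omega\oplus\im\Omega$, and $\ker\Omega$ is the common kernel of the
$e_{\alpha}$, $\alpha\in\Psi$. By (\ref{eq:roots}), $X$ annihilates $\ker\Omega$.

Let $u$ be the component of $v$ in $\im\Omega$, so that $xu=xv$ for all $x\in X$.
The projection onto $\im\Omega$ is a polynomial in $\Omega$ without constant term.
Moreover, $\Omega v\in SXv\subseteq SW$ and $\Omega SW\subseteq SXSW\subseteq SW$.
Therefore $u\in SW$.
\end{proof}

\section{Lie algebras with abelian radical}

In this section $L=S\ltimes V$, where $V$ is an abelian ideal and $[s,v]=sv$. Let
$B$ be a subspace of $L$. Denote by $X$ its projection to $S$, put $W=B\cap V$, and
choose a linear map $\varphi:X\to V$ such that
\begin{equation}\label{eq:graph}
B=\{x+\varphi(x)\mid x\in X\}+W.
\end{equation}
The map $\varphi$ is determined modulo $W$. For $u\in V$ the automorphism
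$\exp(\ad u)=1+\ad u$ leaves $X$ and $W$ unchanged and replaces $\varphi(x)$ by
$\varphi(x)-xu$. Consequently, $S$ splits $\exp(\ad u)B$ if and only if
\begin{equation}\label{eq:split}
\varphi(x)-xu\in W\quad\text{for all }x\in X.
\end{equation}

\begin{lem}\label{lem:relations}
Over a field of any characteristic, $B$ is an inner ideal of $L$ if and only if $X$
is an inner ideal of $S$,
\begin{equation}\label{eq:W}
XXV+XSW+[X,S]W\subseteq W,
\end{equation}
and for all $x,y\in X$ and $s\in S$ the element $t=[y,s]$ satisfies
\begin{equation}\label{eq:phi}
t\varphi(x)-\varphi([t,x])+xs\varphi(y)\in W.
\end{equation}
\end{lem}

\begin{proof}
Put $\hat{x}=x+\varphi(x)$. The space $[B,[B,L]]$ is spanned by the elements
\begin{gather*}
[\hat{x},[\hat{y},v]]=xyv,\qquad[\hat{x},[w,s]]=-xsw,\qquad
[w,[\hat{y},s]]=-tw,\\
[\hat{x},[\hat{y},s]]=-[t,x]-t\varphi(x)-xs\varphi(y),
\end{gather*}
where $v\in V$ and $w\in W$. It remains to compare them with (\ref{eq:graph}).
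\end{proof}

\begin{prop}\label{prop:key}
Suppose that $S$ is semisimple. Let $B\subseteq C$ be inner ideals of $L$ such that
$S$ splits $C$, and put $U=C\cap V$. Then there is $u\in SU$ such that $S$ splits
$\exp(\ad u)B$.
\end{prop}

\begin{proof}
Condition (\ref{eq:split}) is a system of linear equations for $u$, so we may assume
that $\bbF$ is algebraically closed. Choose $H$ and $\Psi$ for $X$ as in Proposition
\ref{prop:roots} and put
\[
H_{0}=\spn\{h_{\alpha}\mid\alpha\in\Psi\}\subseteq H\cap[X,S].
\]
Since $S$ splits $C$, we have $X\subseteq C$ and $\varphi(X)+W\subseteq U$. Applying
(\ref{eq:W}) to $B$ and to $C$, we see that $W$ and $U$ are $H_{0}$-stable and that
$XSU\subseteq U$. The spaces $X$ and $SU$ are also $H_{0}$-stable. Thus $H_{0}$ acts
diagonalizably on $M=\Hom(X,U/W)$ by
\[
(t\cdot\psi)(x)=t\psi(x)-\psi([t,x]).
\]
Define $\partial:SU\to M$ by $(\partial u)(x)=xu+W$. As $txu-[t,x]u=xtu$, this is a
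homomorphism of $H_{0}$-modules. We regard $\varphi$ as an element of $M$.

\textsc{Claim 1:} there is $u\in SU$ such that $H_{0}$ annihilates
$\varphi-\partial u$. Let $\alpha\in\Psi$. Taking $y=e_{\alpha}$ and $s=e_{-\alpha}$
in (\ref{eq:phi}) gives
\begin{equation}\label{eq:h}
h_{\alpha}\cdot\varphi=-\partial\bigl(e_{-\alpha}\varphi(e_{\alpha})\bigr).
\end{equation}
Hence $H_{0}$ annihilates the class of $\varphi$ in $M/\im\partial$. It follows that
all components of $\varphi$ of non-zero weight lie in $\im\partial$, which proves
the claim.

Put $B'=\exp(\ad u)B$. This is an inner ideal with the same $X$ and $W$ as $B$. The
corresponding map $\varphi'(x)=\varphi(x)-xu$ takes values in $U$, and
$H_{0}\cdot\varphi'=0$ in $M$.

\textsc{Claim 2:} $e_{\alpha}\in B'$ for every $\alpha\in\Psi$. Write
$e=e_{\alpha}$, $f=e_{-\alpha}$ and $h=h_{\alpha}$. Let $V_{2}$ be the eigenspace of
$h$ in $V$ for the eigenvalue $2$. Since $h\cdot\varphi'=0$, we have
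$(h-2)\varphi'(e)\in W$. The operator $h$ is diagonalizable and preserves $W$, so
$\varphi'(e)\in z+W$ for some $z\in V_{2}$. Now apply (\ref{eq:h}) to $B'$ and
evaluate at $e$. We get $ef\varphi'(e)\in W$. As $efW\subseteq XSW\subseteq W$, this
implies
\[
efz\in W\cap V_{2}.
\]
An irreducible $\fsl_{2}$-module of highest weight $k$ has the weight $2$ only if
$k$ is even and $k\ge2$. In that case $ef$ acts on this weight space as the non-zero
scalar $k(k+2)/4$. Hence $ef$ is bijective on $V_{2}$, and so also on its invariant
subspace $W\cap V_{2}$. Therefore $z\in W$. Thus $\varphi'(e)\in W$, that is,
$e\in B'$.

By Claim 2 and (\ref{eq:coroot}), $B'$ also contains $h_{\alpha}$ whenever
$\pm\alpha\in\Psi$. Now (\ref{eq:roots}) gives $X\subseteq B'$, so $B'=X\oplus W$.
\end{proof}

\begin{prop}\label{prop:abelian}
Theorem \ref{thm:levi} holds if the radical of $L$ is abelian.
\end{prop}

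\begin{proof}
By Theorem \ref{thm:classical}(ii) we can write $L=S\ltimes V$ with $V=R$ and with
$S$ invariant under $\Gamma$. Let $E$ be the set of all $v\in V$ such that $S$
splits $\exp(\ad v)B_{i}$ for every $i$.

We first show that $E$ is non-empty. Put $B_{m+1}=L$ and suppose that $S$ splits
$B_{j}$ for all $j>i$. Proposition \ref{prop:key} gives $u\in[S,B_{i+1}\cap V]$ such
that $S$ splits $\exp(\ad u)B_{i}$. For $j>i$ we have $u\in[L,B_{j}]\cap N$, so
$\exp(\ad u)B_{j}=B_{j}$ by Lemma \ref{lem:basic}(i). Replace the chain by its image
under $\exp(\ad u)$. After doing this for $i=m,\dots,1$, the sum of the vectors $u$
belongs to $E$.

By (\ref{eq:split}), $E$ is a coset of a subspace $V'$ of $V$. The group $\Gamma$
preserves $S$ and every $B_{i}$, so it preserves $E$ and $V'$. Choose a
$\Gamma$-invariant complement $V''$ to $V'$ in $V$. Then $E\cap V''$ consists of a
single vector $v$, which must be fixed by $\Gamma$. The Levi subalgebra
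$\exp(-\ad v)S$ has the required properties.
\end{proof}

In characteristic $p$ a lowest weight vector can have weight $2$, and then the proof
of Claim 2 breaks down. This leads to a counterexample.

\begin{example}\label{ex:p}
Let $\bbF$ have characteristic $p\ge3$, and put $n=p+1$ and $k=p-2$. Let $V$ be the
space of homogeneous polynomials of degree $k$ in $z_{1},\dots,z_{n}$. The simple
Lie algebra $S=\fsl_{n}$ acts on $V$, the matrix unit $E_{ij}$ acting as
$z_{i}\,\partial/\partial z_{j}$. Put $e=E_{12}$ and $z=z_{2}^{k}$, and let $W$ be
spanned by all monomials of degree $k$ other than $z$. We claim that
\[
B=\bbF(e+z)\oplus W
\]
is an inner ideal of $L=S\ltimes V$, and that it is not split by any subalgebra
complementary to $V$.

We use Lemma \ref{lem:relations} with $X=\bbF e$ and $\varphi(e)=z$. Let
$s=(s_{ij})\in S$ and $t=[e,s]$. Then $[t,e]=2s_{21}e$, so $X$ is an inner ideal of
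$S$. We have $eV\subseteq W$. The non-zero entries of $t$ lie in the first row and
the second column, so $tW\subseteq W$. This gives (\ref{eq:W}). Modulo $W$,
\[
tz-\varphi([t,e])+esz\equiv-sez-2s_{21}z\equiv-(k+2)s_{21}z=0,
\]
which is (\ref{eq:phi}). Thus $B$ is an inner ideal.

Two integer vectors define the same weight of the diagonal subalgebra of $S$ only if
their difference is constant modulo $p$. The exponent vector of a monomial in $V$
has entries between $0$ and $p-2$. It is non-zero and has at least three zero
entries. Hence no weight of $V$ is zero or a root, and $\Hom(S,V)$ has no zero
weight. Since the diagonal subalgebra acts trivially on cohomology, $H^{1}(S,V)=0$.
Therefore every subalgebra complementary to $V$ has the form $\exp(-\ad u)S$ with
$u\in V$. If it splits $B$, then $z-eu\in W$ by (\ref{eq:split}). This is impossible,
as $eu\in W$ and $z\notin W$.
\end{example}

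\section{Proof of the main results}

We reduce Theorem \ref{thm:levi} to the abelian case by passing to the preimage of a
Levi subalgebra of a quotient. This is the usual reduction in the proof of Levi's
theorem, and it was applied to inner ideals in \cite[\S7]{BS}.

\begin{proof}[Proof of Theorem \ref{thm:levi}]
We use induction on the derived length of $R$. There is nothing to prove if $R=0$.
Otherwise let $V$ be the last non-zero term of the derived series of $R$. It is a
$\Gamma$-invariant abelian ideal of $L$, and the radical of $L/V$ is $R/V$. By
induction $L/V$ has a $\Gamma$-invariant Levi subalgebra $G/V$ which splits all the
inner ideals $(B_{i}+V)/V$.

Put $C_{i}=B_{i}\cap G$. Since $V\subseteq G$, we have $(B_{i}+V)\cap G=C_{i}+V$, so
the choice of $G$ gives $B_{i}\subseteq C_{i}+R$. The $C_{i}$ form a chain of
$\Gamma$-invariant inner ideals of $G$, and the radical of $G$ is $V$. By
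Proposition \ref{prop:abelian} they are split by a $\Gamma$-invariant Levi
subalgebra $S$ of $G$. Then $S$ is a Levi subalgebra of $L$ and
\[
B_{i}\subseteq C_{i}+R\subseteq(C_{i}\cap S)+R\subseteq(B_{i}\cap S)+R.
\]
By Lemma \ref{lem:basic}(ii), $S$ splits every $B_{i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:malcev}]
Put $X=B\cap S$. Both $X$ and $B\cap S'$ map isomorphically onto $\bar{B}$. For
$x\in X$ let $x'$ be the element of $B\cap S'$ with the same image as $x$. By
Theorem \ref{thm:classical}(i) there is $v\in N$ with $S'=\exp(\ad v)S$, and then
$x'=\exp(\ad v)x$.

Let $N^{1}=N$ and $N^{k+1}=[N,N^{k}]$. Suppose that $x'-x\in N^{k}$ for all
$x\in X$, which is true for $k=1$. We shall find a special automorphism $g_{k}$ such
that
\begin{equation}\label{eq:step}
g_{k}(B)=B\quad\text{and}\quad g_{k}(x')-x\in N^{k+1}\quad\text{for all }x\in X.
\end{equation}
The subalgebra $g_{k}(S')$ again splits $B$, so it can take the place of $S'$. As
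$N$ is nilpotent, the theorem follows after finitely many such steps.

We have $\exp(\ad v)-1=\theta\ad v$, where the invertible operator
$\theta=\sum_{j\ge0}(\ad v)^{j}/(j+1)!$ preserves $N^{k}$. Hence for $x\in X$
\begin{equation}\label{eq:first}
[v,x]\in N^{k}\quad\text{and}\quad x'-x\equiv[v,x]\pmod{N^{k+1}}.
\end{equation}
By Weyl's theorem there is a projection $N\to N^{k}$ of $S$-modules. Let $v_{1}$ be
the image of $v$ under it. Then $[v_{1},x]=[v,x]$ for all $x\in X$.

Consider the $S$-module $V=N^{k}/N^{k+1}$, and let $W$ be the image of $B\cap N^{k}$
in $V$. Since $B$ is an inner ideal containing $X$, we have $XSW\subseteq W$. Since
$x'-x\in B\cap N^{k}$, it follows from (\ref{eq:first}) that $X$ maps the class of
$v_{1}$ into $W$. By Lemma \ref{lem:projection} there is $u\in[S,B\cap N^{k}]$ with
\[
[u,x]\equiv[v_{1},x]\equiv x'-x\pmod{N^{k+1}}\quad\text{for all }x\in X.
\]
Put $g_{k}=\exp(-\ad u)$. Then $g_{k}(B)=B$ by Lemma \ref{lem:basic}(i), and
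\[
g_{k}(x')\equiv x'-[u,x']\equiv x'-[u,x]\equiv x\pmod{N^{k+1}}.
\]
This proves (\ref{eq:step}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimal}]
Let $X$ be an inner ideal of a Levi subalgebra $S$. Then $X+R$ is an inner ideal of
$L$, so $X\subseteq\langle X\rangle\subseteq X+R$ and the image of
$\langle X\rangle$ is $\bar{X}$. Suppose that $X'$ is an inner ideal of another Levi
subalgebra $S'$ and has the same image as $X$. A special automorphism carrying $S$
to $S'$ carries $X$ to $X'$, and hence $\langle X\rangle$ to $\langle X'\rangle$.

(i) By Theorem \ref{thm:levi}, every inner ideal $B$ contains an inner ideal of the
form $\langle X'\rangle$ with the image $\bar{B}$: take $X'=B\cap S'$, where $S'$
splits $B$. If $B$ is bar-minimal, then $B=\langle X'\rangle$. Conversely, suppose
that $B\subseteq\langle X\rangle$ and $\bar{B}=\bar{X}$. Then
$\langle X'\rangle\subseteq B\subseteq\langle X\rangle$. The two outer terms are
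conjugate, so they have the same dimension and $B=\langle X\rangle$.

(ii) This follows from (i) and the first paragraph of the proof.

(iii) Fix $S$. By (i) and Theorem \ref{thm:classical}(i), every bar-minimal inner
ideal is conjugate to $\langle X\rangle$ for an inner ideal $X$ of $S$. The Cartan
subalgebras of $S$ are conjugate under the group generated by the $\exp(\ad s)$ with
$s\in S$ nilpotent, and these automorphisms are defined on the whole of $L$. So we
may assume that $X$ has the form (\ref{eq:roots}) for a fixed $H$. There are only
finitely many sets $\Psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abelian}]
The first assertion follows from Theorems \ref{thm:levi} and \ref{thm:classical}(i)
and from Lemma \ref{lem:relations} with $\varphi=0$. For the second, let $x,y\in X$,
$t\in[X,S]$ and $v\in V$. Then $txv=[t,x]v+xtv\in XV$, and similarly $txyv\in XXV$.
If also $z\in X$ and $s\in S$, then
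\[
xsyzv=x[s,y]zv+xyszv\in XXV.
\]
Thus $W=XXV$ satisfies (\ref{eq:W}), and so $\langle X\rangle=X\oplus XXV$. This
inner ideal is contained in $X\oplus W$ and is bar-minimal by Corollary
\ref{cor:minimal}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jordan}]
Let $L=L_{-1}\oplus L_{0}\oplus L_{1}$ be the Tits--Kantor--Koecher algebra of $J$.
It is a finite dimensional graded Lie algebra with $L_{\pm1}=J^{\pm}$, in which
$[[x,y],z]=\{x,y,z\}$ for $x,z\in J^{\pm}$ and $y\in J^{\mp}$. Since
$[B,[B,L_{0}+L_{1}]]=0$, the space $B$ is an inner ideal of $L$. Let
$\lambda\in\Gamma=\bbF^{\times}$ act on $L_{i}$ as $\lambda^{i}$. By Theorem
\ref{thm:levi}, $B$ is split by a graded Levi subalgebra $S$. The radical $R$ is
graded too. Put $T=(S_{1},S_{-1})$. It remains to check that $K=(R_{1},R_{-1})$.

If $x\in S_{\pm1}$ and $\{x,S_{\mp1},x\}=0$, then $(\ad x)^{2}S=0$. The
Jacobson--Morozov theorem then gives $x=0$. Hence $T$ is nondegenerate and
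$K\subseteq(R_{1},R_{-1})$. For the reverse inclusion, let $R^{(j)}$ be the terms of
the derived series of $R$ and suppose that $R^{(j+1)}_{\pm1}\subseteq K^{\pm}$. For
$x\in R^{(j)}_{\pm1}$ we have
$\{x,J^{\mp},x\}\subseteq R^{(j+1)}_{\pm1}\subseteq K^{\pm}$. As $J/K$ is
nondegenerate, $x\in K^{\pm}$. Descending induction on $j$ completes the proof.
\end{proof}

\begin{rem}\label{rem:jordan}
Jordan pairs cannot be replaced by Jordan algebras in Corollary \ref{cor:jordan}.
Let $A$ be the algebra of $2\times2$ matrices over $\bbF[\varepsilon]$, where
$\varepsilon^{2}=0$, and let $x=E_{12}+\varepsilon E_{11}$. Then $xax=\tr(xa)x$ for
all $a\in A$, so $B=\bbF[\varepsilon]x$ is an inner ideal of the Jordan algebra of
$A$. Suppose that a Jordan subalgebra complementary to the radical $\varepsilon A$
splits $B$. Then it contains an element $y=(1+c\varepsilon)x$ with $c\in\bbF$. The
image of $y$ in $A/\varepsilon A$ has square zero, so $y^{2}=0$. But
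$y^{2}=\varepsilon E_{12}\neq0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BMS} A.~A. Baranov, A.~Mudrov and H.~M. Shlaka, Wedderburn--Malcev
decomposition of one-sided ideals of finite dimensional algebras,
\emph{Comm. Algebra} \textbf{46} (2018).

\bibitem{BR} A.~A. Baranov and J.~Rowley, Inner ideals of simple locally finite Lie
algebras, \emph{J. Algebra} \textbf{379} (2013).

\bibitem{BS} A.~A. Baranov and H.~M. Shlaka, Jordan-Lie inner ideals of finite
dimensional associative algebras, \emph{J. Pure Appl. Algebra} \textbf{224} (2020).

\bibitem{Ben} G.~Benkart, On inner ideals and ad-nilpotent elements of Lie algebras,
\emph{Trans. Amer. Math. Soc.} \textbf{232} (1977).

\bibitem{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras}, Chapters 1--3 and
7--9, Springer.

\bibitem{DFGG} C.~Draper, A.~Fern\'andez L\'opez, E.~Garc\'ia and M.~G\'omez Lozano,
The inner ideals of the simple finite dimensional Lie algebras,
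\emph{J. Lie Theory} \textbf{22} (2012).

\bibitem{FGGN} A.~Fern\'andez L\'opez, E.~Garc\'ia, M.~G\'omez Lozano and E.~Neher,
A construction of gradings of Lie algebras, \emph{Int. Math. Res. Not.} (2007).

\bibitem{Loos} O.~Loos, \emph{Jordan pairs}, Lecture Notes in Math. 460, Springer,
1975.

\bibitem{Mos} G.~D. Mostow, Fully reducible subgroups of algebraic groups,
\emph{Amer. J. Math.} \textbf{78} (1956).

\bibitem{OV} A.~L. Onishchik and E.~B. Vinberg, \emph{Lie groups and algebraic
groups}, Springer, 1990.

\end{thebibliography}

\end{document}
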